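\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\half}{\frac12}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\An}{\mathcal A}
\newcommand{\cc}{\mathbf c}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tS}{\tilde S}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We give a short proof of Ai's theorem that the gravity water waves equations over an arbitrary bottom are locally well-posed for velocities in $H^s$, $s>\frac d2+1-\mu$, with $\mu=\frac1{10}$ if $d=1$ and $\mu=\frac15$ if $d\ge2$. Like the original proof, it consists of a Strichartz estimate, which is then inserted into the Cauchy theory of Alazard-Burq-Zuily. There are two simplifications. The Lagrangian flow is replaced by an explicit map close to the identity, and as a result no H\"older estimates for the Dirichlet to Neumann map are needed. The dispersive estimate is obtained directly from energy estimates for single wave packets.
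\end{abstract}

\title[Low regularity gravity water waves]{A short proof of low regularity well-posedness for gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the initial value problem for an incompressible, irrotational fluid with a free surface, moving under gravity and with no surface tension.

Fix $d\ge1$ and a connected open set $\OO\subseteq\R^d\times\R$. At time $t$ the fluid fills the region $\{(x,y)\in\OO: y<\eta(t,x)\}$. The bottom may be arbitrarily rough, or absent. We ask only that it stay a distance $h>0$ below the surface:
\begin{equation}\label{width}
\{(x,y):\eta(t,x)-h<y<\eta(t,x)\}\subseteq\OO.
\end{equation}
The velocity is the gradient of a harmonic function $\phi$ whose normal derivative vanishes on the bottom. The surface moves with the fluid, and the pressure $P=-\D_t\phi-\half|\nabla_{x,y}\phi|^2-gy$ vanishes on it. Here $g>0$ is the gravitational constant.

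Large data well-posedness in Sobolev spaces goes back to Wu \cite{Wu97}, \cite{Wu99}. With the velocity measured in $H^s$, energy estimates reach $s>\frac d2+1$, as shown by Alazard-Burq-Zuily \cite{ABZ14}; see also Hunter-Ifrim-Tataru \cite{HIT16} for $d=1$. Adapting the strategy of Bahouri-Chemin \cite{BC99} and Tataru \cite{Tat02} for quasilinear wave equations, Alazard-Burq-Zuily \cite{ABZ18} used Strichartz estimates to reach $s>\frac d2+1-\mu$, with $\mu=\frac1{24}$ for $d=1$ and $\mu=\frac1{12}$ for $d\ge2$. Ai \cite{Ai19} raised these gains to $\frac1{10}$ and $\frac15$.

Later work goes lower in more special situations. For $d=1$, Ai \cite{Ai20} obtained $\mu=\frac18$, with an $L^2$ rather than an $L^4$ bound in time, and Ai-Ifrim-Tataru \cite{AIT19} gained $\frac14$ of a derivative in infinite depth. For $d\ge2$, Ifrim-Pineau-Tataru \cite{IPT26} come within $\frac1{12}$ of a derivative of scaling, or closer, for small data in infinite depth. None of these results contains the theorem of \cite{Ai19}, which allows large data, any dimension and any bottom, and we know of no second proof of that theorem. Our purpose is to give a simpler one.

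\subsection{Equations on the Surface}

Let $\psi=\phi|_{y=\eta}$, write $\nabla=\nabla_x$, and let $G(\eta)\psi=(\D_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}$ be the Dirichlet to Neumann map, constructed for general bottoms in \cite{ABZ14}. The formulation of Zakharov \cite{Zak68} and Craig-Sulem \cite{CS93} is
\begin{equation}\label{zak}
\begin{cases}
\D_t\eta=G(\eta)\psi,\\[1mm]
\displaystyle\D_t\psi=-g\eta-\half|\nabla\psi|^2+\half\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\nabla\eta|^2}.
\end{cases}
\end{equation}
The pair $(\eta,\psi)$ determines the velocity on the surface and the Taylor coefficient,
$$V=\nabla\phi|_{y=\eta},\qquad B=\D_y\phi|_{y=\eta},\qquad a=-\D_yP|_{y=\eta}.$$

\subsection{The Well-posedness Theorem}

Throughout, we set
\begin{equation}\label{exponents}
(\mu,p)=\left(\tfrac1{10},4\right)\quad\text{if }d=1,\qquad(\mu,p)=\left(\tfrac15,2\right)\quad\text{if }d\ge2.
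\end{equation}

\begin{thm}[Ai \cite{Ai19}]\label{lwp}
Let $s>\frac d2+1-\mu$ and $1<r<s-\frac d2+\mu$. Suppose that $(\eta_0,\psi_0)\in H^{s+\half}(\R^d)$ and $(V_0,B_0)\in H^s(\R^d)$, that $\eta_0$ satisfies \eqref{width}, and that $a_0\ge c>0$. Then for some $T>0$ there is a unique solution of \eqref{zak} on $I=[0,T]$ with these data such that
\begin{enumerate}
\item $(\eta,\psi)\in C(I;H^{s+\half})\cap L^p(I;W^{r+\half,\infty})$,
\item $(V,B)\in C(I;H^s)\cap L^p(I;W^{r,\infty})$,
\item \eqref{width} holds on $I$ with width $h/2$,
\item $a\ge c/2$ on $I\times\R^d$.
\end{enumerate}
\end{thm}

\subsection{The Paradifferential Equation}

We measure a solution on $I=[0,T]$ by
\begin{align*}
M_s(T)&=\|(\eta,\psi)\|_{L^\infty(I;H^{s+\half})}+\|(V,B)\|_{L^\infty(I;H^s)},\\
Z_r(T)&=\|\eta\|_{L^p(I;W^{r+\half,\infty})}+\|(V,B)\|_{L^p(I;W^{r,\infty})},
\end{align*}
and we write $\FF$ for a nondecreasing function. For $\omega,\xi\in\R^d$, put
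$$\Lambda(\omega,\xi)=\sqrt{(1+|\omega|^2)|\xi|^2-(\omega\cdot\xi)^2},\qquad\gamma(t,x,\xi)=\sqrt{a\,\Lambda(\nabla\eta,\xi)}.$$
For $s>\frac d2+\frac34$ and $r>1$, \cite[Corollary 2.7]{ABZ18} combines $(V,B,\nabla\eta)$ into one complex unknown $u\in L^\infty(I;H^s)$ that solves
\begin{equation}\label{para}
\D_tu+T_V\cdot\nabla u+iT_\gamma u=f
\end{equation}
with $f\in L^p(I;H^s)$. The paradifferential operators $T_V$ and $T_\gamma$ are defined in Appendix \ref{calculus}.

\subsection{Strichartz Estimates}

All the work in \cite{Ai19} goes into the following estimate for \eqref{para}, and the same is true here.

\begin{thm}[Ai \cite{Ai19}]\label{strich}
Let $0<T\le1$, $s>\frac d2+\frac34$ and $r>1$. Let $(\eta,\psi)$ solve \eqref{zak} on $I$, with $M_s(T)+Z_r(T)<\infty$, with \eqref{width}, and with $a\ge c>0$. Then for all $\sigma\in\R$ and $\epsilon>0$, every solution $u$ of \eqref{para} satisfies
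\begin{equation}\label{mainest}
\|u\|_{L^p(I;W^{\sigma-\frac d2+\mu-\epsilon,\infty})}\le\FF\big(M_s(T)+Z_r(T)\big)\Big(\|f\|_{L^1(I;H^{\sigma-\frac1{10}})}+\|u\|_{L^\infty(I;H^\sigma)}\Big).
\end{equation}
\end{thm}

Theorem \ref{lwp} follows from Theorem \ref{strich} by the Cauchy theory of Alazard-Burq-Zuily, which we use in this form.

\begin{prop}[{\cite[Chapter 3]{ABZ18}}]\label{cauchy}
Replace $\mu$ by any number in $(0,\frac1{2p})$. Suppose that Theorem \ref{strich} holds with this gain, possibly with $f$ measured in the stronger norm $L^p(I;H^\sigma)$. Then Theorem \ref{lwp} holds with the same gain.
\end{prop}

\begin{rem}
The memoir \cite{ABZ18} writes out this argument (a priori bounds, bounds for differences, passage to the limit) for its own values of $\mu$. The value matters only through the Strichartz estimate, since the other ingredients are available for $s>\frac d2+\frac34$. Both \cite{Ai19} and \cite{Ai20} quote the argument in this generality without repeating it, and we do the same.
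\end{rem}

We now describe the proof of Theorem \ref{strich} and how it differs from that of \cite{Ai19}. It begins in Section \ref{secfreq} with the usual reduction to a single frequency $\lambda$.

The second step, in Section \ref{secint}, writes the high frequencies of $V$ as $(\D_t+V\cdot\nabla)W+\rho$, where $W$ and $\rho$ are smoother than $V$. This idea, and the matrix symbol that produces $W$, are Ai's. He uses them to show that the flow of $V$ has $C^{3/2}$ regularity, and then removes the whole transport term by passing to Lagrangian coordinates. For that purpose the remainder $\rho$ must be in $C^{3/2}$, which calls for a H\"older theory of the Dirichlet to Neumann map, developed in \cite[Appendices A and B]{Ai19}.

Our main observation is that $\rho$ need not be removed. If it stays in the equation as a transport coefficient, $C^{5/4}$ regularity is enough. This much follows by Sobolev embedding from the paralinearization already used for the energy estimates.

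Accordingly the third step, in Section \ref{seccov}, is just the substitution $x\mapsto x+W(t,x)$. There is no flow to estimate. One comparison of two kernels conjugates, smooths and symmetrizes the dispersive term. What remains of the transport term is kept in the Hamiltonian, as the full transport term is in \cite{Ai20}.

The fourth step, in Section \ref{secdisp}, is a dispersive estimate on short time intervals. We split a point mass into wave packets and check that each stays concentrated while their centers separate. Adapting the width of the packets to the elapsed time is an idea of Koch-Tataru \cite{KT05}, also used in \cite{Ai19}; for symbol bounds integrated in time, see \cite{MMT08}. Following a packet in its moving frame is a classical method, see \cite{Hep74}, \cite{CR97}. Finally, Section \ref{secsum} adds up the short intervals, which are chosen as in \cite{Tat02} and \cite{Ai19}.

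The proof of Theorem \ref{strich} uses no result of \cite{Ai19}. Apart from textbook harmonic analysis, it quotes only the estimates of Alazard-Burq-Zuily in Proposition \ref{inputs}.

\section{Frequency Localization}\label{secfreq}

From now on we work under the hypotheses of Theorem \ref{strich}. Implicit constants have the form $\FF(M_s(T)+Z_r(T))$. They may depend on $d,s,r,\sigma,\epsilon,g,h,c$ and on the number of derivatives taken, but never on a frequency. Spatial norms are taken at almost every fixed time, and $C^\alpha=W^{\alpha,\infty}$ for noninteger $\alpha>0$. Set
$$\zeta=\nabla\eta,\qquad L=\D_t+V\cdot\nabla,\qquad Z(t)=1+\|\eta(t)\|_{W^{r+\half,\infty}}+\|(V,B)(t)\|_{W^{r,\infty}}.$$
Then $Z\ge1$ and $\int_IZ^2\,dt\lesssim1$.

\subsection{Bounds on the Coefficients}

We need three fixed-time elliptic estimates.

\begin{prop}[Alazard-Burq-Zuily]\label{inputs}
The following hold.
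\begin{enumerate}
\item \cite[Proposition C.1]{ABZ18} $\ \|a-g\|_{H^{s-\half}}\lesssim1$ and $\|a\|_{C^{1/2}}\lesssim Z$.
\item \cite[Propositions 4.3 and 4.5]{ABZ14}
$$\|L\zeta-G(\eta)V-\zeta\,G(\eta)B\|_{H^{s-\half}}+\|G(\eta)B+\dv V\|_{H^{s-\half}}\lesssim1.$$
\item \cite[Theorem 1.4]{ABZ18} $\ \|G(\eta)V-T_{\Lambda(\zeta,\xi)}V\|_{H^{s-\half}}\lesssim Z$.
\end{enumerate}
\end{prop}

The first equation of \eqref{zak} reads $L\eta=B$, so $L\zeta_j=\D_jB-\zeta\cdot\D_jV$. Since $H^{s-\half}\subset C^{1/4}$, we have
\begin{equation}\label{coeff}
\|(a,\zeta,V,B)\|_{C^{1/4}}\lesssim1,\qquad\|(a,\zeta)\|_{C^{1/2}}+\|V\|_{W^{1,\infty}}+\|L\zeta\|_{L^\infty}\lesssim Z.
\end{equation}
In particular $\D_t\eta$ is bounded. Interpolating with $\|\eta\|_{C^{5/4}}\lesssim1$ gives
\begin{equation}\label{timecont}
\|\zeta(t)-\zeta(t')\|_{L^\infty}\lesssim|t-t'|^{1/5}.
\end{equation}
Parts (2) and (3), together with the paraproduct estimate \eqref{bony} for $\zeta\dv V$, give
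\begin{equation}\label{structure}
L\zeta=T_{q(\zeta,\xi)}V+R,\qquad\|R\|_{C^{1/4}}\lesssim Z,\qquad q(\omega,\xi):=\Lambda(\omega,\xi)\Id-i\omega\xi^T.
\end{equation}

\subsection{Multipliers and Kernels}

Let $\varphi$ be a smooth, real, radial function equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For any real $\lambda>0$, define
$$S_{\le\lambda}=\varphi(D/\lambda),\qquad S_\lambda=S_{\le\lambda}-S_{\le\lambda/2},\qquad\tS_\lambda=S_{\le4\lambda}-S_{\le\lambda/8}.$$
The symbol of $S_\lambda$ is supported in $\lambda/2\le|\xi|\le2\lambda$. That of $\tS_\lambda$ equals $1$ for $\lambda/4\le|\xi|\le4\lambda$ and is supported in $\lambda/8\le|\xi|\le8\lambda$.

We say that a multiplier $n(\xi)$ has \emph{size $A$ at frequency $\lambda$} if it is supported in $|\xi|\lesssim\lambda$ and $|\D^\beta n|\lesssim A\lambda^{-|\beta|}$ for all $\beta$. Its convolution kernel $K$ then satisfies
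\begin{equation}\label{kernel}
|\nabla^kK(z)|\lesssim A\lambda^{d+k}\jb{\lambda z}^{-M}\qquad\text{for all }k,M.
\end{equation}
Consequently, with $f^*=\lambda^d\jb{\lambda\,\cdot}^{-d-1}*|f|$,
\begin{equation}\label{star}
|n(D)f(x+z)|\lesssim A\jb{\lambda z}^{d+1}f^*(x).
\end{equation}
The map $f\mapsto f^*$ is bounded on $L^2$ and on $L^\infty$, uniformly in $\lambda$.

\subsection{Reduction to One Frequency}

Theorem \ref{strich} reduces to the following statement.

\begin{prop}\label{dyadic}
There is $\lambda_0\lesssim1$ with the following property. Let $\lambda\ge\lambda_0$, let $u(t)$ have frequency support in $\lambda/2\le|\xi|\le2\lambda$, and let $F=(L+i\gamma(t,x,D))u$. Then
$$\|u\|_{L^p(I;L^\infty)}\lesssim\lambda^{\frac d2-\mu}(\log\lambda)^\half\Big(\|u\|_{L^\infty(I;L^2)}+\lambda^{-\frac1{10}}\|F\|_{L^1(I;L^2)}\Big).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{strich}]
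Apply $S_\lambda$ to \eqref{para}. Use Lemma \ref{freeze} for $m=iV\cdot\xi$ with $k=\alpha=1$, and for $m=\gamma$ with $k=\alpha=\half$. This gives
$$\|(L+i\gamma(t,x,D))S_\lambda u\|_{L^2}\lesssim\|S_\lambda f\|_{L^2}+Z\|\tS_\lambda u\|_{L^2}.$$
By Proposition \ref{dyadic},
$$\lambda^{\sigma-\frac d2+\mu-\epsilon}\|S_\lambda u\|_{L^p(I;L^\infty)}\lesssim\lambda^{-\epsilon}(\log\lambda)^\half\Big(\|u\|_{L^\infty(I;H^\sigma)}+\|f\|_{L^1(I;H^{\sigma-\frac1{10}})}\Big).$$
Sum over dyadic $\lambda\ge\lambda_0$, and use Bernstein's inequality for the lower frequencies.
\end{proof}

\section{Integrating the Velocity Field}\label{secint}

The identity \eqref{structure} says that an elliptic operator applied to $V$ is nearly a material derivative. We invert this operator above a given frequency $\nu$.

\begin{prop}\label{integrate}
For each $\nu\ge100$ there are real vector fields $W,\rho$ on $I\times\R^d$ such that
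\begin{gather}
\|V-S_{\le\nu}V-\rho-LW\|_{L^\infty}\lesssim Z^2\nu^{-3/2},\label{int1}\\
\nu\|W\|_{L^\infty}+\|\nabla W\|_{L^\infty}\lesssim\min(\nu^{-1/4},Z\nu^{-1/2}),\label{int2}\\
\|W\|_{C^{3/2}}+\|\rho\|_{C^{5/4}}+\nu^{5/4}\|\rho\|_{L^\infty}\lesssim Z.\label{int3}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1. Definition and size.} We have $\det q=\Lambda^{d-1}(\Lambda-i\omega\cdot\xi)$ and $\Lambda\ge|\xi|$. So $q(\omega,\xi)^{-1}$ is smooth for $\xi\ne0$ and homogeneous of degree $-1$ in $\xi$. For $j\ge1$ let $\nu_j=2^j\nu$, and let $K_j(\omega,\cdot)$ be the kernel of $q(\omega,D)^{-1}S_{\nu_j}$. For bounded $\omega$, this kernel and its $\omega$-derivatives have integral zero and satisfy \eqref{kernel} at frequency $\nu_j$ with $A=\nu_j^{-1}$. Put $\bar\zeta=S_{\le\nu}\zeta$ and
$$Q_jf(x)=\int K_j(\bar\zeta(x),x-x')f(x')\,dx',\qquad W=\sum_{j\ge1}Q_j\zeta,\qquad\rho=-\sum_{j\ge1}Q_jR.$$
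It suffices to prove the estimates for these fields, since we may take real parts afterwards.

Each $x$-derivative of the kernel costs at most $\nu_j$, because $\|\nabla^k\bar\zeta\|_{L^\infty}\lesssim\nu^k$, and the differentiated kernel still has integral zero in $x'$. Hence
$$\|\nabla^kQ_jf\|_{L^\infty}\lesssim\nu_j^{k-1-\alpha}\|f\|_{C^\alpha},\qquad k\ge0,\quad0<\alpha<1.$$
We apply this to $\zeta$ with $\alpha=\frac14,\half$ and to $R$ with $\alpha=\frac14$, and sum in $j$. For the H\"older seminorms of the gradients we use $\sum_j\min(\nu_j^{-\alpha},|z|\nu_j^{1-\alpha})\lesssim|z|^\alpha$. This proves \eqref{int2} and \eqref{int3}.

\emph{Step 2. Commuting with $L$.} For a fixed kernel $K$, an integration by parts gives
$$\big(L(K*\zeta)-K*L\zeta\big)(x)=\int\dv_z\big[K(z)\big(V(x)-V(x-z)\big)\big]\big(\zeta(x-z)-\zeta(x)\big)\,dz.$$
If $K$ satisfies \eqref{kernel}, then by \eqref{coeff} this is $O(AZ\min(1,Z\lambda^{-1/2}))$. Taking the kernel of $S_{\le\nu}$, we find $\|L\bar\zeta\|_{L^\infty}\lesssim Z$.

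Now $(LQ_j\zeta-Q_jL\zeta)(x)$ is the sum of two terms. One is the commutator above for $K=K_j(\omega,\cdot)$, evaluated at $\omega=\bar\zeta(x)$. The other is
$$\int\big(L\bar\zeta(x)\cdot\D_\omega\big)K_j(\bar\zeta(x),z)\,\big(\zeta(x-z)-\zeta(x)\big)\,dz.$$
Both are $O(Z^2\nu_j^{-3/2})$. By \eqref{structure}, therefore,
$$LQ_j\zeta=Q_jT_{q(\zeta,\xi)}V+Q_jR+O(Z^2\nu_j^{-3/2}).$$

\emph{Step 3. Inverting $q$.} Fix $x$. Apply Lemma \ref{freeze} at the point $x$, with $n(D)=q(\bar\zeta(x),D)^{-1}S_{\nu_j}$, $m=q(\zeta,\xi)$, $k=1$ and $\alpha=\half$. Since $\|\tS_{\nu_j}V\|_{L^\infty}\lesssim Z\nu_j^{-1}$, we get
$$Q_jT_{q(\zeta,\xi)}V(x)=\big[q(\bar\zeta(x),D)^{-1}q(\zeta(x),D)S_{\nu_j}V\big](x)+O(Z^2\nu_j^{-3/2}).$$
The multiplier in brackets differs from $S_{\nu_j}$ by one of size $|\zeta(x)-\bar\zeta(x)|\lesssim Z\nu^{-1/2}$. Thus
$$LQ_j\zeta=S_{\nu_j}V+Q_jR+O(Z^2\nu^{-1/2}\nu_j^{-1}).$$
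Summing over $j\ge1$ gives \eqref{int1}.
\end{proof}

\section{Change of Variables}\label{seccov}

Fix a large frequency $\lambda$ and set
$$N=\lambda^{1/10},\qquad\nu=\lambda^{7/10},\qquad\kappa=\lambda^{4/5}.$$
We will use about $N$ time intervals, remove the frequencies of $V$ above $\nu$, and smooth the remaining coefficients at frequency $\kappa$. The exponents are chosen so that
\begin{equation}\label{scales}
\lambda^{1/2}\kappa^{-1/2}=N,\qquad\kappa^2\lambda^{-3/2}=N,\qquad\lambda\nu=N\kappa^2.
\end{equation}
Take $W$ and $\rho$ from Proposition \ref{integrate}, and let
$$X(t,x)=x+W(t,x).$$
Write $\D W$ and $\D X$ for the Jacobian matrices. For large $\lambda$ we have $|\D W|\le\half$ by \eqref{int2}, so $X(t,\cdot)$ is a diffeomorphism of $\R^d$, bilipschitz uniformly in $t$.

\subsection{The New Hamiltonian}

Choose a real $\chi\in C_0^\infty(\R^d\setminus0)$ equal to $1$ for $\frac1{32}\le|\xi|\le32$. For a number $a'>0$, a vector $\omega$ and a matrix $E$ with $|E|\le\half$, set
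$$\Theta(a',\omega,E;\xi)=\chi(\xi/\lambda)\sqrt{a'\,\Lambda\big(\omega,(\Id+E)^{-T}\xi\big)}.$$
Collect the coefficients into $\cc=(a,\zeta,\D W)$, so that $\|\cc\|_{L^\infty}\lesssim1$ and $\|\cc\|_{C^{1/2}}\lesssim Z$. Let $\cc_\kappa=S_{\le\kappa}\cc=(a_\kappa,\zeta_\kappa,\D W_\kappa)$. By \eqref{coeff} and \eqref{int2}, for large $\lambda$ both $\cc$ and $\cc_\kappa$ take values in a convex set of the form
$$c/2\le a'\lesssim1,\qquad|\omega|\lesssim1,\qquad|E|\le\tfrac12.$$
On this set, $\Theta$ and its derivatives in $(a',\omega,E)$ have size $\lambda^{1/2}$ at frequency $\lambda$. We define
$$H(t,x,\xi)=b\cdot\xi+\tilde\gamma,\qquad b=S_{\le\nu}V+S_{\le\kappa}\rho,\qquad\tilde\gamma=\Theta(\cc_\kappa(t,x);\xi).$$

From \eqref{coeff}, \eqref{int3} and $\kappa^{3/4}\le\nu\le\kappa$ we obtain
\begin{equation}\label{bbound}
\|b\|_{W^{1,\infty}}\lesssim Z,\qquad\|\nabla^kb\|_{L^\infty}\lesssim Z\nu\kappa^{k-2}\quad(k\ge2).
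\end{equation}
For $k\ge1$ we have $\|\nabla^k\cc_\kappa\|_{L^\infty}\lesssim\min(\kappa^k,Z\kappa^{k-1/2})$. In each term produced by the chain rule, use the second bound for one factor and the first bound for the others. With \eqref{scales}, this gives
\begin{equation}\label{gbound}
|\D_\xi^\beta\tilde\gamma|\lesssim\lambda^{\half-|\beta|},\qquad|\D_x^\alpha\D_\xi^\beta\tilde\gamma|\lesssim NZ\kappa^{|\alpha|}\lambda^{-|\beta|}\quad(\alpha\ne0).
\end{equation}

The Weyl quantization of $H$ is given by $iH^w=b\cdot\nabla+\half\dv b+i\tilde\gamma^w$. The equation $(\D_t+iH^w)v=0$ has a unitary propagator $U(t,t')$ on $L^2$ that preserves the Schwartz class. Indeed, the transport part is solved by characteristics, and for fixed $\lambda$ the self-adjoint operator $\tilde\gamma^w$ is a bounded perturbation on every polynomially weighted Sobolev space.

\subsection{The New Equation}

\begin{prop}\label{conjugate}
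Let $u$ and $F$ be as in Proposition \ref{dyadic}, and let $v(t,x)=u(t,X(t,x))$. For large $\lambda$,
\begin{gather}
\|v\|_{L^2}\lesssim\|u\|_{L^2},\qquad\|u\|_{L^\infty}\le2\|\tS_\lambda v\|_{L^\infty},\label{norms}\\
\|(\D_t+iH^w)v\|_{L^2}\lesssim\|F\|_{L^2}+NZ^2\|u\|_{L^2}.\label{neweq}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1. Norms.} Composition with $X$ is bounded on $L^2$ and preserves the $L^\infty$ norm. If $K$ is the kernel of $\tS_\lambda$, then $u=K*u$, so
$$\tS_\lambda v(x)-v(x)=\int K(z)\big[u(X(x-z))-u(X(x)-z)\big]\,dz.$$
The two arguments of $u$ differ by $O(\nu^{-1/4}|z|)$, and $\|\nabla u\|_{L^\infty}\lesssim\lambda\|u\|_{L^\infty}$. The integral is therefore $O(\nu^{-1/4}\|u\|_{L^\infty})$, which proves \eqref{norms}.

\emph{Step 2. The transport term.} By \eqref{int1} and \eqref{int2}, $\D_tW\in L^1(I;L^\infty)$. The chain rule gives
$$(\D_t+b\cdot\nabla)v=(Lu)\circ X+e\cdot(\nabla u)\circ X,$$
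where
$$e=(b+LW-V)+(b-V)\cdot\nabla W+(V-V\circ X).$$
By \eqref{int1} and \eqref{int3}, the first term is $S_{\le\kappa}\rho-\rho+O(Z^2\nu^{-3/2})=O(Z\kappa^{-5/4}+Z^2\nu^{-3/2})$. The other two are $O(Z^2\nu^{-3/2})$ by \eqref{int2}, since $|b-V|\lesssim Z\nu^{-1}$ and $|\nabla V|\lesssim Z$. Now $\kappa^{-5/4}=\lambda^{-1}$ and $\nu^{-3/2}\le\lambda^{-1}$, so $|e|\lesssim Z^2\lambda^{-1}$. Together with \eqref{bbound}, this yields
\begin{equation}\label{transport}
\big\|(\D_t+b\cdot\nabla+\tfrac12\dv b)v-(Lu)\circ X\big\|_{L^2}\lesssim Z^2\|u\|_{L^2}.
\end{equation}

\emph{Step 3. The dispersive term.} Let $\mathcal K(a',\omega,E;z)$ be the kernel of $\Theta(a',\omega,E;D)$, and put $\cc'(x)=\big(a(X(x)),\zeta(X(x)),\D W(x)\big)$. Then
\begin{align*}
\tilde\gamma^wv(x)&=\int\mathcal K\big(\cc_\kappa(x-z/2);z\big)\,u\big(X(x-z)\big)\,dz,\\
\big(\gamma(\cdot,D)u\big)(X(x))&=\int\mathcal K\big(\cc'(x);z\big)\,u\big(X(x)-\D X(x)z\big)\,dz.
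\end{align*}
The first line is the definition of the Weyl quantization. To check the second, take $u=e^{ix\cdot\xi}$ with $\lambda/2\le|\xi|\le2\lambda$. The integral is then
$$e^{iX(x)\cdot\xi}\,\Theta\big(\cc'(x);\D X(x)^T\xi\big)=e^{iX(x)\cdot\xi}\,\gamma(X(x),\xi).$$

We compare the two integrands. Since $|W|\lesssim\nu^{-5/4}\le\kappa^{-1}$,
$$|\cc_\kappa(x-z/2)-\cc'(x)|\lesssim Z(\kappa^{-1}+|z|)^{1/2}.$$
The two arguments of $u$ lie within $2|z|$ of $X(x)$, and they differ by $O(Z|z|^{3/2})$ by \eqref{int3}. Apply \eqref{kernel} to $\mathcal K$ and its derivatives in the parameters, and \eqref{star} to $u$ and $\nabla u$. The two integrals then differ by at most a constant times
$$Zu^*(X(x))\int\lambda^{d+\half}\jb{\lambda z}^{-M}\Big((\kappa^{-1}+|z|)^{1/2}+\lambda|z|^{3/2}\Big)\,dz\lesssim NZu^*(X(x)).$$
Taking $L^2$ norms and adding \eqref{transport} proves \eqref{neweq}.
\end{proof}

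\section{Dispersive Estimates on Short Intervals}\label{secdisp}

\begin{prop}\label{dispersive}
There is $\delta\gtrsim1$ such that the following holds for large $\lambda$. If $J\subseteq I$ is an interval with $N\int_JZ\,dt\le\delta$, then for $t_0,t_1\in J$,
\begin{equation}\label{disp}
\|\tS_\lambda U(t_1,t_0)\tS_\lambda\|_{L^1\to L^\infty}\lesssim\lambda^d\big(1+\lambda^\half|t_1-t_0|\big)^{-\frac d2}.
\end{equation}
\end{prop}

We assume $\delta\le\frac1{100}$. Its value is fixed in Lemma \ref{spread}, and until then no constant depends on it. Taking adjoints, we may assume $\tau:=t_1-t_0\ge0$. For $\tau\le\lambda^{-1/2}$, \eqref{disp} follows from unitarity and Bernstein's inequality. So let $\tau\ge\lambda^{-1/2}$, and define the packet width
$$\ell=\tau^{1/2}\lambda^{-3/4}.$$
We must bound the left side of \eqref{disp} by $\ell^{-d}$.

Since $\tau\le1/N$, \eqref{scales} gives $\lambda^{-1}\le\ell\le\kappa^{-1}$. Inserting this in \eqref{bbound} and \eqref{gbound}, and using $\lambda\nu=N\kappa^2$, we find for $|\alpha|+|\beta|\ge2$ that
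\begin{equation}\label{Hbound}
\ell^{|\alpha|-|\beta|}|\D_x^\alpha\D_\xi^\beta H|\lesssim
\begin{cases}
\tau^{-1}&\text{if }\alpha=0,\\
NZ&\text{if }\alpha\ne0\text{ and }\beta\ne0,\\
NZ(1+|\xi|/\lambda)&\text{if }\beta=0.
\end{cases}
\end{equation}

Let $(x^t,\xi^t)$ solve $\dot x=H_\xi$, $\dot\xi=-H_x$, with value $(x_0,\xi_0)$ at time $t_0$, where $|\xi_0|\lesssim\lambda$. By \eqref{bbound} and \eqref{gbound}, $|H_\xi|\lesssim Z$ and $|H_x|\lesssim Z(|\xi|+\lambda)$. Gronwall's inequality gives
\begin{equation}\label{drift}
|x^t-x_0|+\lambda^{-1}|\xi^t-\xi_0|\lesssim N^{-1},\qquad t\in J.
\end{equation}

\subsection{Propagation of a Wave Packet}

Fix a Schwartz function $\Psi_0$ whose Fourier transform is supported in $|\xi|\le\frac1{16}$ and has integral $1$. Define
$$e_{x_0,\xi_0}(x)=e^{i\xi_0\cdot(x-x_0)}\Psi_0\Big(\frac{x-x_0}\ell\Big),\qquad\xi_0\in\An:=\{\lambda/16\le|\xi|\le16\lambda\}.$$

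\begin{lem}\label{packet}
For $\xi_0\in\An$ we have $|U(t_1,t_0)e_{x_0,\xi_0}(x)|\lesssim\jb{(x-x^{t_1})/\ell}^{-d-1}$.
\end{lem}

\begin{proof}
Let $\Phi(t_0)=0$ and $\dot\Phi=\xi^t\cdot\dot x^t-H(t,x^t,\xi^t)$. Define $\Psi(t,y)$ by
$$U(t,t_0)e_{x_0,\xi_0}(x)=e^{i\Phi(t)+i\xi^t\cdot(x-x^t)}\Psi\Big(t,\frac{x-x^t}\ell\Big).$$
Then $\Psi(t_0)=\Psi_0$. Differentiating in time and using Hamilton's equations, we get $(\D_t+i\tilde H^w)\Psi=0$, where
$$\tilde H(t,y,\theta)=H(t,x^t+\ell y,\xi^t+\ell^{-1}\theta)-\big(H+\ell y\cdot H_x+\ell^{-1}\theta\cdot H_\xi\big)(t,x^t,\xi^t).$$

Put $m(t)=\tau^{-1}+NZ(t)$, so that $\int_{t_0}^{t_1}m\,dt\le2$. We claim that
\begin{equation}\label{linear}
|\D_{y,\theta}^\alpha\tilde H|\lesssim m(t)(1+|y|+|\theta|)\qquad\text{for all }|\alpha|\ge1.
\end{equation}
For $|\alpha|\ge2$ this follows from \eqref{Hbound}, because $|\xi^t+\ell^{-1}\theta|\lesssim\lambda\jb\theta$. For $|\alpha|=1$, note that the gradient of $\tilde H$ vanishes at the origin, and integrate along the path $(0,0)\to(y,0)\to(y,\theta)$. On the first segment $\theta=0$. On the second, each second derivative that occurs includes a $\theta$-derivative. In both cases \eqref{Hbound} bounds the second derivatives by $O(m)$, and \eqref{linear} follows.

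Let $\|\Psi\|_{(k)}$ be the sum of $\|\Pi\Psi\|_{L^2}$ over all products $\Pi$ of at most $k$ operators from $y_1,\dots,y_d,D_1,\dots,D_d$. By \eqref{weylcomm}, $[\Pi,\tilde H^w]$ is a linear combination of terms $(\D^\alpha\tilde H)^w\Pi'$, where $|\alpha|\ge1$ and $\Pi'$ has at most $k-1$ factors. So \eqref{linear} and \eqref{cv} give
$$\|[\Pi,\tilde H^w]\Psi\|_{L^2}\lesssim m(t)\|\Psi\|_{(k)}.$$
As $\tilde H^w$ is symmetric, the energy estimates for the functions $\Pi\Psi$ and Gronwall's inequality yield $\|\Psi(t_1)\|_{(k)}\lesssim1$ for every $k$. By Sobolev embedding, $|\Psi(t_1,y)|\lesssim\jb y^{-d-1}$.
\end{proof}

\subsection{Spreading of the Hamilton Flow}

\begin{lem}\label{spread}
If $\delta$ is small and $\lambda$ is large, then for all $x,x_0\in\R^d$,
$$\int_\An\jb{(x-x^{t_1})/\ell}^{-d-1}\,d\xi_0\lesssim\ell^{-d}.$$
\end{lem}

\begin{proof}
The matrices $Y=\ell^{-2}\,\D x^t/\D\xi_0$ and $\Xi=\D\xi^t/\D\xi_0$ solve
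$$\dot Y=H_{\xi x}Y+\ell^{-2}H_{\xi\xi}\Xi,\qquad\dot\Xi=-\ell^2H_{xx}Y-H_{x\xi}\Xi,\qquad(Y,\Xi)(t_0)=(0,\Id).$$
By \eqref{Hbound} and \eqref{drift}, the coefficient $\ell^{-2}H_{\xi\xi}$ has norm $O(1)$ in $L^1([t_0,t_1])$, and the other three have norm $O(\delta)$. Thus $Y$ and $\Xi$ are bounded, $\Xi=\Id+O(\delta)$, and
\begin{equation}\label{Yformula}
Y(t_1)=\frac1\tau\int_{t_0}^{t_1}\lambda^{3/2}\tilde\gamma_{\xi\xi}(t,x^t,\xi^t)\,dt+O(\delta).
\end{equation}

Fix $\xi_*\in\An$ and let $|\xi_0-\xi_*|\le\delta\lambda$. Let $H_*$ be the Hessian of $\xi\mapsto\Lambda(\zeta(t_0,x_0),\xi)^{1/2}$ at $\xi_*/\lambda$. This function has the form $|E\xi|^{1/2}$, with $E$ symmetric and $\Id\le E\lesssim\Id$. The Hessian of $|\xi|^{1/2}$ has eigenvalue $-\frac14|\xi|^{-3/2}$ in the radial direction and $\half|\xi|^{-3/2}$ in the others. Hence $H_*$ is invertible and $|H_*^{-1}|\lesssim1$.

Once $\lambda$ is large in terms of $\delta$, the bounds \eqref{coeff}, \eqref{timecont}, \eqref{int2} and \eqref{drift} give
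$$|\zeta_\kappa(t,x^t)-\zeta(t_0,x_0)|+\|\D W_\kappa\|_{L^\infty}+\lambda^{-1}|\xi^t-\xi_*|\le2\delta.$$
In particular $\chi=1$ near $\xi^t/\lambda$. The integrand in \eqref{Yformula} is therefore $a_\kappa(t,x^t)^{1/2}H_*+O(\delta)$, and so
$$\frac{\D x^{t_1}}{\D\xi_0}=\ell^2\big(\vartheta(\xi_0)H_*+O(\delta)\big)\qquad\text{for a scalar }\vartheta(\xi_0)\ge\sqrt{c/2}.$$
An average of this matrix along a segment has the same form. For $\delta$ small, it follows that $\xi_0\mapsto x^{t_1}$ is injective on the ball $|\xi_0-\xi_*|\le\delta\lambda$, with Jacobian determinant of modulus $\gtrsim\ell^{2d}$. Fix such a $\delta$. After a change of variables, the integral over the ball is $O(\ell^{-2d}\ell^d)$. Finally, $O(1)$ such balls cover $\An$.
\end{proof}

\subsection{Proof of Proposition \ref{dispersive}}

Let $f\in L^1$ have frequency support in $\lambda/8\le|\xi|\le8\lambda$. On this set $\int_\An\ell^d\,\widehat{\Psi_0}(\ell(\xi-\xi_0))\,d\xi_0=1$, because $\ell^{-1}\le\lambda$. Hence
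$$f=\int_{\R^d}\int_\An f(x_0)\,e_{x_0,\xi_0}\,d\xi_0\,dx_0,$$
and the integral converges absolutely in $L^2$. Apply $U(t_1,t_0)$ under the integral. Lemmas \ref{packet} and \ref{spread} give $\|U(t_1,t_0)f\|_{L^\infty}\lesssim\ell^{-d}\|f\|_{L^1}$. Since $\tS_\lambda$ is bounded on $L^1$ and on $L^\infty$, \eqref{disp} follows. \qed

\section{Strichartz Estimates on the Full Interval}\label{secsum}

\subsection{One Short Interval}

Let $J$ be as in Proposition \ref{dispersive}. Convolution in time with the right side of \eqref{disp} maps $L^{p'}(J)$ to $L^p(J)$ with norm $O(\lambda^{d-\frac1p}\log\lambda)$. For $d=1$ and $p=4$, this is the Hardy-Littlewood-Sobolev inequality for the kernel $\lambda^{3/4}|t|^{-1/2}$. For $d\ge2$ and $p=2$, it is Young's inequality. By the $TT^*$ argument, for every $t'\in J$,
$$\|\tS_\lambda U(\cdot,t')f\|_{L^p(J;L^\infty)}\lesssim C_\lambda\|f\|_{L^2},\qquad C_\lambda:=\lambda^{\frac d2-\frac1{2p}}(\log\lambda)^\half.$$
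Duhamel's formula and Minkowski's inequality then give
\begin{equation}\label{short}
\|\tS_\lambda v\|_{L^p(J;L^\infty)}\lesssim C_\lambda\Big(\|v\|_{L^\infty(J;L^2)}+\|(\D_t+iH^w)v\|_{L^1(J;L^2)}\Big).
\end{equation}

\subsection{Proof of Proposition \ref{dyadic}}

Since $\int_IZ^2\,dt\lesssim1$, we can divide $I$ into $O(N)$ intervals $J$, on each of which
$$N\int_JZ^2\,dt\le\delta,\qquad\|F\|_{L^1(J;L^2)}\le N^{-1}\|F\|_{L^1(I;L^2)}.$$
As $Z\ge1$, the estimate \eqref{short} holds on each $J$. Apply it to $v=u\circ X$. By Proposition \ref{conjugate},
$$\|u\|_{L^p(J;L^\infty)}\lesssim C_\lambda\Big(\|u\|_{L^\infty(I;L^2)}+N^{-1}\|F\|_{L^1(I;L^2)}\Big).$$
Summing the $p$-th powers over the intervals costs a factor $N^{1/p}=\lambda^{\frac1{10p}}$. By \eqref{exponents},
$$\frac1{2p}-\frac1{10p}=\frac2{5p}=\mu.$$
This proves Proposition \ref{dyadic}, and with it Theorem \ref{strich}. Theorem \ref{lwp} follows by Proposition \ref{cauchy}. \qed

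\appendix

\section{Paradifferential and Weyl Calculus}\label{calculus}

\subsection{Paradifferential Operators}

Fix $0<\epsilon_1<\epsilon_2\le\half$ and a cutoff $\chi_0(\theta,\xi)$ equal to $1$ for $|\theta|\le\epsilon_1|\xi|$ and to $0$ for $|\theta|\ge\epsilon_2|\xi|$, with $|\D_{\theta,\xi}^\beta\chi_0|\lesssim|\xi|^{-|\beta|}$. Fix also a smooth $\chi_1(\xi)$ equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. As in \cite{ABZ18},
$$T_m=m^\flat(x,D),\qquad m^\flat(\cdot,\xi)=\chi_1(\xi)\,\chi_0(D_x,\xi)\,m(\cdot,\xi).$$
Bony's paraproduct and remainder estimates \cite[Chapter 2]{BCD11} give
\begin{equation}\label{bony}
\|f_1f_2-T_{f_1}f_2\|_{C^{1/4}}\lesssim\|f_1\|_{C^{1/4}}\|f_2\|_{L^\infty}.
\end{equation}
The only other property we use is the following standard one. The symbols may be matrices.

\begin{lem}\label{freeze}
Let $0<\alpha\le1$. Let $m(x,\xi)$ be homogeneous of degree $k$ in $\xi$, with $\|\D_\xi^\beta m(\cdot,\xi)\|_{W^{\alpha,\infty}}\lesssim Z$ for $|\xi|=1$ and all $\beta$. Let $\lambda\ge100$, and let $n(\xi)$ have size $A$ at frequency $\lambda$ and support in $\lambda/2\le|\xi|\le2\lambda$. Then, pointwise,
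$$|n(D)T_mf-(nm)(x,D)f|\lesssim AZ\lambda^{k-\alpha}(\tS_\lambda f)^*.$$
\end{lem}

\begin{proof}
By the supports of $n$ and $\chi_0$, neither term changes when $f$ is replaced by $\tS_\lambda f$. If $K$ is the kernel of $n(D)$, the difference at $x$ is
$$\int K(z)\big(m_{x,z}(D)\tS_\lambda f\big)(x-z)\,dz,\qquad m_{x,z}(\xi):=m^\flat(x-z,\xi)-m(x,\xi).$$
Let $K_\xi$ be the kernel of $\chi_0(D,\xi)$. It has integral $1$, so for $|\xi|\approx\lambda$,
$$m_{x,z}(\xi)=\int K_\xi(z')\big(m(x-z-z',\xi)-m(x,\xi)\big)\,dz',\qquad|\D_\xi^\beta K_\xi(z')|\lesssim\lambda^{d-|\beta|}\jb{\lambda z'}^{-M}.$$
Thus $m_{x,z}$, cut off to $|\xi|\approx\lambda$, has size $Z\lambda^k(\lambda^{-1}+|z|)^\alpha$. Now apply \eqref{star} to $m_{x,z}$ and \eqref{kernel} to $K$.
\end{proof}

\subsection{Weyl Operators}

The Weyl quantization is
$$m^wf(x)=(2\pi)^{-d}\iint e^{iz\cdot\xi}\,m(x-z/2,\xi)\,f(x-z)\,d\xi\,dz.$$
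It is symmetric for real $m$. Conjugation by a translation, modulation or dilation acts on $m$ by the corresponding affine change of $(x,\xi)$. Moreover,
\begin{equation}\label{weylcomm}
[x_j,m^w]=i(\D_{\xi_j}m)^w,\qquad[D_j,m^w]=-i(\D_{x_j}m)^w.
\end{equation}
The Calder\'on-Vaillancourt theorem bounds $\|m^w\|_{L^2\to L^2}$ by the supremum of $m$ and finitely many of its derivatives. For these facts see \cite[Chapter 4]{Zwo12}.

It follows that if $|\D^\alpha m|\lesssim A(1+|x|+|\xi|)$ for all $\alpha$, then
\begin{equation}\label{cv}
\|m^wf\|_{L^2}\lesssim A\big(\|f\|_{L^2}+\|xf\|_{L^2}+\|Df\|_{L^2}\big).
\end{equation}
To see this, put $m_0=m/(1+|x|^2+|\xi|^2)$ and write
$$m=m_0+\sum_j(x_jm_0)\,x_j+\sum_j(\xi_jm_0)\,\xi_j.$$
The symbols $m_0$, $x_jm_0$ and $\xi_jm_0$ are $O(A)$ together with all their derivatives. For any such symbol $n$, we have $(nx_j)^w=n^wx_j+\frac i2(\D_{\xi_j}n)^w$ and $(n\xi_j)^w=n^wD_j-\frac i2(\D_{x_j}n)^w$, which gives \eqref{cv}.

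\end{document}
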